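\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\SU}[1]{\mathsf{SU}_{#1}}
\newcommand{\Sp}[1]{\mathsf{Sp}_{#1}}
\newcommand{\T}{\mathsf{T}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Ricci flow on Aloff--Wallach spaces and the Berger space]{The Ricci flow creates negative curvature on all Aloff--Wallach spaces and on the Berger space: a short proof}
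\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez-\'Alvaro and Zarei that the Ricci flow does not preserve positive sectional curvature on the Aloff--Wallach spaces and on the Berger space $B^{13}$. The proof treats all positively curved Aloff--Wallach spaces at once, needs no computer, and produces a plane of strictly negative curvature on each of them.
\end{abstract}

\maketitle

\section{Introduction}

A family of metrics $g(\ell)$ on a closed manifold is a Ricci flow if
$$
\frac{\partial}{\partial\ell}g(\ell)=-2\Ric(g(\ell)).
$$
Applications of this equation often start from a curvature condition that it preserves. Positive sectional curvature, written $\sec>0$, is such a condition in dimensions $2$ and $3$ \cite{Ham82}. It fails to be one in dimension $4$ \cite{BK23} and on the flag manifolds of dimensions $6$, $12$ and $24$ \cite{BW07,CW15,AN16}.

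The first odd-dimensional counterexamples are due to Gonz\'alez-\'Alvaro and Zarei \cite{GZ}. They showed that some homogeneous metrics of $\sec>0$ acquire non-positively curved planes, by hand on infinitely many Aloff--Wallach spaces $W^7_{k_1,k_2}$, and with the help of Maple on all the positively curved ones. On $W^7_{1,1}$ and on the Berger space $B^{13}$ they obtained negatively curved planes. These results are part of the recent classification of the homogeneous spaces on which $\sec>0$ can be lost \cite{DGZ26}. Here we reprove them in the following stronger form.

\begin{theo}\label{THM:AW}
Every Aloff--Wallach space $W^7_{k_1,k_2}$ with $k_1k_2(k_1+k_2)\neq0$ carries $\SU3$-invariant metrics of $\sec>0$ whose Ricci flow develops negatively curved $2$-planes.
\end{theo}

\begin{theo}\label{THM:B13}
The Berger space $B^{13}$ carries $\SU5$-invariant metrics of $\sec>0$ whose Ricci flow develops negatively curved $2$-planes.
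\end{theo}

The proofs in \cite{GZ} differentiate the flow at the boundary of the set of invariant metrics of $\sec>0$. They therefore depend on P\"uttmann's determination of that set \cite{Pue99}. Our strategy is to start inside the set and follow the flow until one explicit plane is negatively curved, so that the boundary never has to be located. About positive curvature on these spaces we only use the original existence theorems of Aloff--Wallach \cite{AW75} and Berger \cite{Ber61}.

For Theorem~\ref{THM:AW}, we view $W^7_{k_1,k_2}$ as a circle bundle over $\SU3/\T$. Shrinking the circles keeps $\sec>0$. In the limit, $k_1$ and $k_2$ drop out of the Ricci flow equations, and what remains is the flow on $\SU3/\T$. In suitable coordinates this flow has two increasing quantities, which force our plane to become negatively curved. By continuity the same happens when the circles are short enough. For Theorem~\ref{THM:B13}, a single curvature identity provides both the initial metric and the negatively curved plane.

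Several ingredients have earlier sources. The shrinking is a Cheeger deformation \cite{Che73}. The loss of $\sec>0$ on $\SU3/\T$ was announced by B\"ohm and Wilking \cite{BW07}, proved by Cheung and Wallach \cite{CW15}, and extended to all generic metrics by Abiev and Nikonorov \cite{AN16}; Lemma~\ref{LEM:collapsed} is a direct proof of the case we need. Comparing the flow on a collapsed torus bundle with the flow on its base is familiar from the study of ancient solutions, see \cite{PS21}. Bundles with small fibres over $\SU3/\T$ also appear in \cite{CGMN}, in connection with intermediate curvature conditions. Finally, Lemma~\ref{LEM:B13} is a computation of the kind that goes back to \cite{Wa72,AW75}, and the one-dimensional dynamics on $B^{13}$ is already noted in the last remark of \cite{GZ}.

Section~\ref{S:AW} describes the metrics on Aloff--Wallach spaces and their Ricci flow. Theorem~\ref{THM:AW} is proved in Section~\ref{S:collapse}, and Theorem~\ref{THM:B13} in Section~\ref{S:Berger}.

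\section{Aloff--Wallach spaces}\label{S:AW}

\subsection{Curvature of diagonal metrics}
We first record two standard formulas. Let $H\subset\SU n$ be a closed subgroup, let $Q(X,Y)=-\frac12\tr(XY)$, and write $|X|^2=Q(X,X)$. The Killing form of $\g{su}_n$ is $-4nQ$. Let $\g p=\bigoplus_i\g p_i$ be a $Q$-orthogonal $\Ad(H)$-invariant decomposition of $\g h^\perp$, and let $g=\sum_i x_iQ|_{\g p_i}$ be a diagonal invariant metric on $\SU n/H$.

Let $P$ act on $\g p_i$ as multiplication by $x_i$, and put $C(X,Y)=\frac12([X,PY]+[Y,PX])\in\g p$. For $X,Y\in\g p$, the unnormalized sectional curvature is
\begin{equation}\label{EQ:sec}
\begin{split}
\kappa(X,Y)={}&\tfrac12Q\big([PX,Y]+[X,PY],[X,Y]\big)-\tfrac34Q\big(P[X,Y]_{\g p},[X,Y]_{\g p}\big)\\
&+Q\big(C(X,Y),P^{-1}C(X,Y)\big)-Q\big(C(X,X),P^{-1}C(Y,Y)\big).
\end{split}
\end{equation}
This is \cite[Theorem~7.30]{Bes87} written in terms of $Q$.

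If the Ricci endomorphism acts on each $\g p_i$ as a scalar $r_i$, then
\begin{equation}\label{EQ:ric}
r_i=\frac{2n}{x_i}+\frac{1}{4\dim\g p_i}\sum_{j,k}[ijk]\,\frac{x_i^2-x_j^2-x_k^2}{x_ix_jx_k},
\end{equation}
see \cite[Corollary~7.38]{Bes87} and \cite[Section~1]{WZ86}. Here $[ijk]$ is the sum of $Q([e,e'],e'')^2$ over $Q$-orthonormal bases of $\g p_i$, $\g p_j$, $\g p_k$, and it is symmetric in its indices. When this holds for all diagonal metrics, their Ricci flow is the system $x_i'=-2r_ix_i$.

We write $e_{ab}$ for the matrix units, and set $E_{ab}=e_{ab}-e_{ba}$ and $F_{ab}=\sqrt{-1}\,(e_{ab}+e_{ba})$.

\subsection{The metrics and their Ricci flow}
For coprime integers $k_1,k_2$, the Aloff--Wallach space is
$$
W=W^7_{k_1,k_2}=\SU3/H,\qquad H=\{\diag(z^{k_1},z^{k_2},z^{-k_1-k_2})\mid |z|=1\}.
$$
We assume $k_1k_2(k_1+k_2)\ne0$. After permuting the entries and possibly inverting $z$, we may take $k_1,k_2>0$. Let $\T$ be the diagonal torus, with Lie algebra $\g t$, and define
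\begin{align*}
\g p_0&=\g t\cap\g h^\perp, & \g p_1&=\spann\{E_{12},F_{12}\},\\
\g p_2&=\spann\{E_{13},F_{13}\}, & \g p_3&=\spann\{E_{23},F_{23}\}.
\end{align*}
For $t>0$ and $\vec s=(s_1,s_2,s_3)\in\R^3_+$ we consider the metric
$$
g_{t,\vec s}=t\,Q|_{\g p_0}+s_1Q|_{\g p_1}+s_2Q|_{\g p_2}+s_3Q|_{\g p_3}.
$$
It is also invariant under right translations by $\T$. The $\g p_i$ are irreducible and pairwise inequivalent under $\Ad(\T)$, so the Ricci endomorphism is a scalar on each of them, even if $k_1=k_2$.

Up to permutation, only $[123]$ and the $[0jj]$ with $j\geq1$ can be nonzero. Each of the four brackets of a basis vector of $\g p_1$ with one of $\g p_2$ is a unit vector in $\g p_3$, so $[123]=4$. Write $[0jj]=4c_j$. For a unit vector $E\in\g p_0$ we have $\sum_j[0jj]=-\tr(\ad_E^2)=12$, so $c_1+c_2+c_3=3$. The individual values of the $c_j$ will not matter. By \eqref{EQ:ric}, the Ricci flow is
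\begin{equation}\label{EQ:flow}
\begin{cases}
\displaystyle t'=-2t^2\sum_{j=1}^3\frac{c_j}{s_j^2},\\[14pt]
\displaystyle s_i'=-12+2\,\frac{s_j^2+s_k^2-s_i^2}{s_js_k}+\frac{2c_it}{s_i},\qquad\{i,j,k\}=\{1,2,3\}.
\end{cases}
\end{equation}
The right-hand side is smooth on all of $\R\times\R^3_+$, and the set $\{t=0\}$ is invariant.

\subsection{Positive and negative curvature}
We start from the following classical result.

\begin{theorem}[Aloff--Wallach \cite{AW75}]\label{THM:AW75}
If $k_1,k_2>0$ and $0<a<b$, then $g_{a,(a,b,b)}$ has $\sec>0$.
\end{theorem}

\begin{lemma}\label{LEM:positive}
There is $\eps\in(0,\frac12)$ such that $g_{t,(1,2,2+\eps)}$ has $\sec>0$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{THM:AW75} and the openness of $\sec>0$, the metric $g=g_{1,(1,2,2+\eps)}$ has $\sec>0$ for some $\eps\in(0,\frac12)$. Right translation by $\exp(\rho E)$ is the flow of a unit Killing field $Z$ of $g$. For $\lambda>0$, let $\R$ act on $(W\times\R,\,g+\lambda\,dr^2)$ by $\rho\cdot(p,r)=(p\exp(\rho E),r+\rho)$. The orbit space is $W\times\{0\}$, with the metric
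$$
g-\frac{g(Z,\cdot)^2}{1+\lambda}=g_{t,(1,2,2+\eps)},\qquad t=\frac{\lambda}{1+\lambda}.
$$
Horizontal vectors have the form $(X,-g(X,Z)/\lambda)$. Hence every horizontal $2$-plane projects onto a $2$-plane of the factor $(W,g)$, and so is positively curved in the product. By O'Neill's formula \cite[Corollary~9.29]{Bes87} the quotient has $\sec>0$, and $t$ takes every value in $(0,1)$.
\end{proof}

To detect negative curvature we use $X=E_{12}$ and $Y=E_{13}$. Here $[X,Y]=-E_{23}\in\g p_3$, $C(X,X)=0$ and $C(X,Y)=\frac12(s_2-s_1)[X,Y]$. By \eqref{EQ:sec}, the curvature $\kappa(X,Y)$ of $g_{t,\vec s}$ does not depend on $t$, and equals
\begin{equation}\label{EQ:plane}
K(\vec s):=\frac{s_1+s_2}{2}-\frac{3s_3}{4}+\frac{(s_2-s_1)^2}{4s_3}=\frac{(s_1+s_3-s_2)^2}{4s_3}-(s_3-s_2).
\end{equation}

\section{The collapsed flow and nearby metrics}\label{S:collapse}

\subsection{The collapsed flow}
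For $t=0$, System~\eqref{EQ:flow} does not involve $k_1,k_2$. Although we do not need this fact, it is then the Ricci flow of $\SU3/\T$.

\begin{lemma}\label{LEM:collapsed}
Let $\eps\in(0,\frac12)$. The solution of \eqref{EQ:flow} with $t=0$ and $\vec s(0)=(1,2,2+\eps)$ satisfies $K(\vec s(L))<0$ at some time $L>0$ in its interval of existence.
\end{lemma}

\begin{proof}
We use the coordinates $s_1$ and
$$
u=\frac{s_3-s_2}{s_1},\qquad v=\frac{s_2}{s_1},
$$
so that $u(0)=\eps$ and $v(0)=2$. For $t=0$, System~\eqref{EQ:flow} gives
$$
\frac{s_i'}{s_i}=\frac{2(s_j^2+s_k^2-s_i^2-6s_js_k)}{s_1s_2s_3},\qquad
(s_3-s_2)'=\frac{2(s_3-s_2)\big(s_1^2-(s_2+s_3)^2\big)}{s_1s_2s_3},
$$
and therefore
$$
u'=\frac{4u\big(s_1^2-(s_3-s_2)^2\big)}{s_1s_2s_3},\qquad
v'=\frac{4v(s_2-s_1)(3s_3-s_1-s_2)}{s_1s_2s_3}.
$$
Multiplying the vector field by the positive function $s_2s_3/(4s_1)$ does not change its oriented orbits, and turns the system into
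$$
\dot u=u(1-u^2),\qquad \dot v=v(v-1)(2v+3u-1),\qquad \dot s_1=\tfrac12\big(u^2-1-4v(u+v)\big)s_1.
$$
The last equation is linear in $s_1$, so $s_1$ is defined and positive for as long as $(u,v)$ is defined. The first equation shows that $u$ stays in $[\eps,1)$. The second then gives $\dot v\geq6$ whenever $v\geq2$. Thus the orbit reaches a point with $v=1/\eps$. At that point, \eqref{EQ:plane} yields
\[
\frac{K}{s_1}=\frac{(1+u)^2}{4(u+v)}-u<\frac1v-\eps=0.\qedhere
\]
\end{proof}

\subsection{Nearby metrics}

\begin{proof}[Proof of Theorem~\ref{THM:AW}]
Take $\eps$ from Lemma~\ref{LEM:positive} and $L$ from Lemma~\ref{LEM:collapsed}. Let $(t(\ell),\vec s(\ell))$ be the solution of \eqref{EQ:flow} with $t(0)=\delta$ and $\vec s(0)=(1,2,2+\eps)$. For $\delta=0$ it exists on $[0,L]$ and satisfies $K(\vec s(L))<0$. By continuous dependence on initial conditions, the same is true for all small $\delta>0$. For such $\delta$ we have $t(\ell)>0$ throughout, since $\{t=0\}$ is invariant. Hence $g_{t(\ell),\vec s(\ell)}$ is a Ricci flow on $W$. It has $\sec>0$ at time $0$ by Lemma~\ref{LEM:positive}, and at time $L$ the plane spanned by $E_{12}$ and $E_{13}$ is negatively curved.
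\end{proof}

\section{The Berger space}\label{S:Berger}

The Berger space is $B^{13}=\SU5/H$, where $H=\{\diag(zA,z^{-4})\mid A\in\Sp2,\ |z|=1\}$. We regard $\g{sp}_2\subset\g{su}_4$ as the fixed set of the involution $\theta(A)=J\bar AJ^{-1}$, with $J=E_{13}+E_{24}$. Then $\g p=\g p_1\oplus\g p_2$, where $\g p_1\subset\g{su}_4$ is the $(-1)$-eigenspace of $\theta$, and $\g p_2\cong\C^4$ consists of the off-diagonal entries in the last row and column. These modules are irreducible, of dimensions $5$ and $8$, and
\begin{equation}\label{EQ:brackets}
[\g p_1,\g p_1]\subset\g h,\qquad[\g p_1,\g p_2]\subset\g p_2,\qquad[\g p_2,\g p_2]\subset\g h\oplus\g p_1.
\end{equation}

\begin{theorem}[Berger \cite{Ber61}]\label{THM:Berger}
The metric $Q|_{\g p}$ on $B^{13}$ has $\sec>0$. Equivalently, $[X,Y]\neq0$ for all linearly independent $X,Y\in\g p$.
\end{theorem}

\begin{lemma}\label{LEM:B13}
The metric $x\,Q|_{\g p_1}+Q|_{\g p_2}$ has $\sec>0$ if $1<x<\frac43$, and has a negatively curved $2$-plane if $x>\frac83$.
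\end{lemma}

\begin{proof}
Let $X=X_1+X_2$ and $Y=Y_1+Y_2$ with $X_i,Y_i\in\g p_i$. Then $[X,Y]=\alpha+\beta+\gamma$, where
$$
\alpha=[X_1,Y_1]\in\g h,\qquad\beta=[X_2,Y_2]=\beta_0+\beta_1\in\g h\oplus\g p_1,\qquad\gamma=[X_1,Y_2]-[Y_1,X_2]\in\g p_2.
$$
Since $\frac12([PX,Y]+[X,PY])=x\alpha+\beta+\frac{1+x}2\gamma$, the first line of \eqref{EQ:sec} equals
$$
x|\alpha|^2+(1+x)Q(\alpha,\beta_0)+|\beta_0|^2+\Big(1-\frac{3x}4\Big)|\beta_1|^2+\frac{2x-1}4|\gamma|^2.
$$
Next, $C(X,Y)=\frac{1-x}2([X_1,Y_2]+[Y_1,X_2])\in\g p_2$. So the second line of \eqref{EQ:sec} is $(1-x)^2$ times
$$
\tfrac14|\gamma|^2+Q([X_1,Y_2],[Y_1,X_2])-Q([X_1,X_2],[Y_1,Y_2])=\tfrac14|\gamma|^2-Q(\alpha,\beta_0),
$$
by the Jacobi identity. Adding the two lines and completing the square, we obtain
$$
\kappa(X,Y)=\Big|\beta_0+\frac{x(3-x)}2\,\alpha\Big|^2+\frac{x(x-1)^2(4-x)}4|\alpha|^2+\Big(1-\frac{3x}4\Big)|\beta_1|^2+\frac{x^2}4|\gamma|^2.
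$$
For $1<x<\frac43$ this is positive unless $\alpha=\beta=\gamma=0$, so the first claim follows from Theorem~\ref{THM:Berger}.

For the second claim take $X=E_{15}$ and $Y=E_{25}$. Then $\alpha=\gamma=0$ and $\beta=-E_{12}$. As $\theta(E_{12})=E_{34}$, we have $|\beta_0|^2=|\beta_1|^2=\frac12$, and hence $\kappa(X,Y)=1-\frac{3x}8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:B13}]
By \eqref{EQ:brackets}, the only nonzero bracket constant is $[122]$, up to permutation. A unit vector $A\in\g p_1$ acts on $\g p_2\cong\C^4$ by matrix multiplication, and this real endomorphism has squared norm $2\tr(A^*A)=4$. Thus $[122]=20$. By Schur's Lemma and \eqref{EQ:ric}, the Ricci eigenvalues of $x_1Q|_{\g p_1}+x_2Q|_{\g p_2}$ are
$$
r_1=\frac8{x_1}+\frac{x_1}{x_2^2},\qquad r_2=\frac{10}{x_2}-\frac{5x_1}{4x_2^2}.
$$
Along the Ricci flow, $x=x_1/x_2$ satisfies $x'=2x(r_2-r_1)$. After multiplying the vector field by $2x_2$, the flow becomes
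$$
\dot x=-9x^2+40x-32,\qquad\dot x_2=(5x-40)\,x_2.
$$
As before, $x_2$ is defined and positive for as long as $x$ is defined. The quadratic is concave, and its values at $x=\frac54$ and $x=3$ are $\frac{63}{16}$ and $7$, so it is positive on $[\frac54,3]$. Consequently the Ricci flow of $\frac54Q|_{\g p_1}+Q|_{\g p_2}$ reaches a multiple of $3Q|_{\g p_1}+Q|_{\g p_2}$. By Lemma~\ref{LEM:B13}, the first metric has $\sec>0$ and the second has a negatively curved $2$-plane.
\end{proof}

\begin{thebibliography}{DGZ26}

\bibitem[AN16]{AN16} N.~A. Abiev and Yu.~G. Nikonorov, \emph{The evolution of positively curved invariant Riemannian metrics on the Wallach spaces under the Ricci flow}, Ann. Global Anal. Geom. \textbf{50} (2016), 65--84.

\bibitem[AW75]{AW75} S.~Aloff and N.~R. Wallach, \emph{An infinite family of distinct $7$-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

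\bibitem[Ber61]{Ber61} M.~Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{15} (1961), 179--246.

\bibitem[Bes87]{Bes87} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BK23]{BK23} R.~G. Bettiol and A.~M. Krishnan, \emph{Ricci flow does not preserve positive sectional curvature in dimension four}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~13.

\bibitem[BW07]{BW07} C.~B\"ohm and B.~Wilking, \emph{Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. \textbf{17} (2007), 665--681.

\bibitem[CGMN]{CGMN} L.~F. Cavenaghi, L.~Grama, R.~M. Martins and D.~D. Novaes, \emph{The complete dynamics description of positively curved metrics in the Wallach flag manifold $\mathrm{SU}(3)/\mathrm{T}^2$}, arXiv:2307.06418.

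\bibitem[Che73]{Che73} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[CW15]{CW15} M.-W. Cheung and N.~R. Wallach, \emph{Ricci flow and curvature on the variety of flags on the two dimensional projective space over the complexes, quaternions and the octonions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 369--378.

\bibitem[DGZ26]{DGZ26} J.~DeVito, D.~Gonz\'alez-\'Alvaro and M.~Zarei, \emph{Ricci flow preserves positive sectional curvature on homogeneous spheres}, arXiv:2606.21417.

\bibitem[GZ]{GZ} D.~Gonz\'alez-\'Alvaro and M.~Zarei, \emph{Positive sectional curvature is not preserved under the Ricci flow in dimensions seven and thirteen}, arXiv:2403.13764.

\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

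\bibitem[PS21]{PS21} F.~Pediconi and S.~Sbiti, \emph{Collapsed ancient solutions of the Ricci flow on compact homogeneous spaces}, arXiv:2110.05818.

\bibitem[P\"ut99]{Pue99} T.~P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

\bibitem[Wal72]{Wa72} N.~R. Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. (2) \textbf{96} (1972), 277--295.

\bibitem[WZ86]{WZ86} M.~Wang and W.~Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
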